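\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wid}{width}

\title[Seshadri constants of generalized permutohedra]
{A short proof of Ito's formula for Seshadri constants and Gromov widths
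of generalized permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 52B20, 53D05}
\keywords{Seshadri constant, Gromov width, Generalized permutohedron, Greedy algorithm}

\begin{document}

\begin{abstract}
A.~Ito computed the Seshadri constant at the identity and, in the smooth case,
the Gromov width of the toric variety of a generalized permutohedron.
We give a short proof of his formula.
The Seshadri constant is obtained directly from its definition,
by counting the zeros of one character on a curve and applying the greedy algorithm.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample $\R$-Cartier $\R$-divisor on a projective variety $X$.
Its \emph{Seshadri constant} at $p\in X$ is
\[
\ep(X,L;p)=\inf_{C\ni p}\frac{(C\cdot L)}{\mult_p(C)},
\]
with $C$ ranging over the curves in $X$ through $p$.
The symplectic counterpart of this number is the \emph{Gromov width} $w_G(X,\omega)$,
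the supremum of the capacities $\pi r^2$ of the standard balls of radius $r$
and dimension $\dim_\R X$ that admit a symplectic embedding into $(X,\omega)$.

We are concerned with the toric case.
Fix a lattice $M$ with dual $N=\Hom(M,\Z)$, and a full-dimensional polytope
$P\subset M_\R=M\otimes\R$ which is \emph{quasi-rational},
meaning that its normal fan is rational.
It determines a projective toric variety $X_P$ and an ample $\R$-Cartier $\R$-divisor $L_P$.
We write $1_P$ for the identity of the torus $T\subset X_P$.
If $X_P$ is smooth, $P$ is called \emph{Delzant},
and $\omega_P$ stands for a K\"ahler form in the class $c_1(L_P)$.
The \emph{lattice width} of $P$ is
\[
\wid(P)=\min_{v\in N\setminus\{0\}}\abs{v(P)},
\]
where $\abs{v(P)}$ is the length of the interval $v(P)$.
Every Delzant polytope of positive dimension satisfies
\begin{equation}\label{eq_sandwich}
\ep(X_P,L_P;1_P)\leq w_G(X_P,\omega_P)\leq\wid(P).
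\end{equation}
The first inequality is due to D.~McDuff and L.~Polterovich
(\cite[Corollary 2.1.D]{MP}, \cite[Theorem 5.1.22, Proposition 5.3.17]{Laz}),
and the second to N.~C.~Bonala and S.~Cupit-Foutou \cite[Corollary 3.8]{BC}.
The two ends of \eqref{eq_sandwich} differ in general.

Now let $E$ be a finite set, and let $f\colon 2^E\to\R$ satisfy $f(\emptyset)=0$ and the
\emph{submodular} inequalities $f(I\cup J)+f(I\cap J)\leq f(I)+f(J)$.
For $I\subset E$ and $x\in\R^E$, put $I^o=E\setminus I$ and $\pi_I(x)=\sum_{i\in I}x_i$.
The \emph{generalized permutohedron} of $f$ (see \cite{Edm,Pos}) is
\[
P_f=\{x\in\R^E\mid \pi_E(x)=f(E),\ \pi_I(x)\leq f(I)\text{ for all }I\subset E\}.
\]
For $P=P_f$, the space $M_\R$ is the linear span of $P-P$,
which is a rational subspace of $\R^E$, and the lattice is $M=M_\R\cap\Z^E$.
The invariants above are those of any translate of $P$ lying in $M_\R$.
Set
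\[
\lambda(I)=f(I)+f(I^o)-f(E).
\]

S.~Choi and T.~Hwang \cite{CH} determined the Gromov width when $P$ is a graph associahedron.
A.~Ito extended their result as follows, and our aim is to reprove his theorem.

\begin{thm}[{\cite[Theorem 1.1]{Ito26}}]\label{thm_main}
Let $f\colon 2^E\to\R$ be submodular with $f(\emptyset)=0$,
and suppose that $P=P_f$ has positive dimension.
Put $l=\min\{\lambda(I)\mid I\subset E,\ \lambda(I)>0\}$. Then
\[
\ep(X_P,L_P;1_P)=\wid(P)=l.
\]
If moreover $P$ is Delzant, then $w_G(X_P,\omega_P)=l$.
\end{thm}

The difficulty lies in the bound $\ep(X_P,L_P;1_P)\geq l$.
The proof in \cite{Ito26} rests on the projection estimate \cite[Theorem 3.6]{Ito14},
which is proved by resolving a rational map of toric varieties and producing
divisors of high multiplicity on its target.
This estimate is extended to quasi-rational polytopes by approximation
and then iterated by induction on the dimension.
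To apply the result, $P-P$ is computed from the theorem on Minkowski sums of base polytopes.
This settles the case of connected $f$.
The general case requires the decomposition of $f$ into connected components
\cite[Section 3.3]{Fuj} and the formula for Seshadri constants of products.

Our proof needs none of these steps.
Given a curve $C\ni 1_P$, we choose a root $u=e_i-e_j\in M$ whose character $\chi^u$
is not constant on $C$, and let $v\in N$ be the sum of the valuations at the zeros of $\chi^u$
on the normalization of $C$. Then
\[
(C\cdot L_P)\ \geq\ \abs{v(P)}\ \geq\ l\,v(u)\ \geq\ l\,\mult_{1_P}(C).
\]
The first inequality is the subadditivity of a support function,
and the second comes from the greedy algorithm.
The third holds because $\chi^u$ takes the values $0$ and $1$ equally often.
The argument treats all $f$ at once, whether or not they are connected or rational,
and it assumes only basic facts on curves and toric varieties.
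The passage to the Gromov width is unchanged:
as in \cite{Ito26}, it consists in quoting \eqref{eq_sandwich}.

Section~\ref{sec_pre} contains the estimate for curves,
and Section~\ref{sec_proof} contains the greedy algorithm and the proof of
Theorem~\ref{thm_main}.
Each section closes with a remark on what is taken from earlier work.
We work over $\CC$, and all curves are reduced, irreducible and projective.

\section{Preliminaries}\label{sec_pre}

In this section, $P\subset M_\R$ is any full-dimensional quasi-rational polytope
with $\dim P>0$. Our reference for toric varieties is \cite{CLS}. Put
\[
h(v)=-\min_{x\in P}v(x)\qquad(v\in N).
\]
The function $h$ is subadditive, and $h(v)+h(-v)=\abs{v(P)}$.
By definition $L_P=\sum_F h(\eta_F)D_F$, where $F$ runs over the facets of $P$,
$\eta_F\in N$ is the primitive inner normal, and $D_F$ is the corresponding prime divisor.
The character $\chi^u$ of $u\in M$ has divisor $\dv(u)=\sum_F\eta_F(u)D_F$,
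and we extend $\dv$ linearly to $M_\R$.

Let $\nu\colon\Gamma\to X_P$ be a morphism from a smooth curve whose image meets $T$.
Each point $q\in\Gamma$ defines an element $v_q\in N$ by
\[
v_q(u)=\ord_q(\nu^*\chi^u).
\]
It is zero when $\nu(q)\in T$, hence for all but finitely many $q$.
We have $\sum_q v_q=0$, because principal divisors on $\Gamma$ have degree zero.

\begin{lem}\label{lem_degree}
We have $\deg\nu^*L_P=\sum_{q\in\Gamma}h(v_q)$.
\end{lem}

\begin{proof}
The variety $X_P$ is covered by the charts $U_x=\Spec\CC[K_x\cap M]$,
where $x$ is a vertex of $P$ and $K_x$ is the rational cone spanned by $P-x$.
The divisors $D_F$ meeting $U_x$ are those with $x\in F$, so $L_P=-\dv(x)$ on $U_x$.
Thus, if $\nu(q)\in U_x$, the coefficient of $q$ in $\nu^*L_P$ is $-v_q(x)$.
The characters of $K_x\cap M$ are regular at $\nu(q)$,
so $v_q\geq0$ on $K_x\supset P-x$.
This means that $-v_q(x)=h(v_q)$.
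\end{proof}

Both bounds for the Seshadri constant come from this formula.

\begin{cor}\label{cor_curve}
\leavevmode
\begin{enumerate}
\item We have $\ep(X_P,L_P;1_P)\leq\wid(P)$.
\item Let $C\subset X_P$ be a curve through $1_P$, and let $u\in M$ be such that
$\chi^u$ is not constant on $C$. Then some $v\in N$ satisfies
\[
(C\cdot L_P)\geq\abs{v(P)}\quad\text{and}\quad v(u)\geq\mult_{1_P}(C).
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) The one-parameter subgroup of $v\in N\setminus\{0\}$ extends to a nonconstant morphism
$\nu\colon\PP^1\to X_P$ with $v_0=v$ and $v_\infty=-v$.
Its image is a curve through $1_P$ of degree at most
$\deg\nu^*L_P=h(v)+h(-v)=\abs{v(P)}$.

(2) Let $\nu\colon\Gamma\to C$ be the normalization, and put
\[
\varphi=\nu^*\chi^u\colon\Gamma\to\PP^1,\qquad v=\sum_{\varphi(q)=0}v_q,
\]
where each zero of $\varphi$ is taken once.
The remaining $v_q$ add up to $-v$, so Lemma~\ref{lem_degree} and subadditivity give
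$(C\cdot L_P)\geq h(v)+h(-v)=\abs{v(P)}$.
Counting the zeros of $\varphi$ and of $\varphi-1$, we get
\[
v(u)=\deg\varphi\geq\sum_{\nu(q)=1_P}\ord_q(\varphi-1)\geq\mult_{1_P}(C).
\]
The last inequality holds because the sum is the local intersection number at $1_P$
of $C$ with the divisor $\{\chi^u=1\}$, which contains $1_P$ but not $C\cap T$.
\end{proof}

\begin{rem}
Lemma~\ref{lem_degree} is the standard way to compute the degree of a curve from its
tropicalization; see \cite{Kat} for the general theory and \cite[Section 1.4]{LS}
for one-parameter subgroups.
Corollary~\ref{cor_curve}~(1) is also known \cite[Theorem 3.6]{Ito14}.
Part (2) is related to \cite[Proposition 3.9]{AHN} and \cite{LS},
which identify the lattice width with a minimal degree but do not involve multiplicities.

The closest earlier results to (2) are the lower bounds by segments in $P$ of
\cite[Lemma 4.6]{AI} and \cite[Corollary 2.3]{Ito26}.
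Mapping a curve to $\PP^1$ by a character is also what the proof of
\cite[Theorem 3.6]{Ito14} does for a one-dimensional slice of $P$.
The point of (2) is that the curve itself supplies a linear form $v$,
so that no slice or segment has to be found.
\end{rem}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

Let $P=P_f$, and let $(e_i)_{i\in E}$ be the standard basis of $\R^E$.
An ordering of $E$ identifies it with $\{1,\dots,d\}$.
We then write $[k]=\{1,\dots,k\}$, with $[0]=\emptyset$,
and define the \emph{greedy vector} $g\in\R^E$ of the ordering by
\[
g_k=f([k])-f([k-1]).
\]
Thus $\pi_I(g)=f(I)$ for every initial segment $I$ of the ordering.

\begin{lem}\label{lem_greedy}
\leavevmode
\begin{enumerate}
\item Let $v(x)=\sum_k c_kx_k$ be a linear form on $\R^E$,
and order $E$ so that $c_1\geq\dots\geq c_d$.
The greedy vectors $g,g'$ of this ordering and of its reverse lie in $P$, and
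\begin{equation}\label{eq_greedy}
\abs{v(P)}=v(g-g')=\sum_{k=1}^{d-1}(c_k-c_{k+1})\,\lambda([k]).
\end{equation}
In particular, $\abs{\pi_I(P)}=\lambda(I)$ for every $I\subset E$.
\item The set $R=M\cap\{e_i-e_j\mid i\neq j\}$ spans $M_\R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $k\in I\subset E$, submodularity applied to $[k-1]$ and $I\cap[k]$ gives
$g_k\leq f(I\cap[k])-f(I\cap[k-1])$.
Summing over $k\in I$ yields $\pi_I(g)\leq f(I)$.
So the greedy vector of any ordering lies in $P$.
For $x,y\in P$, summation by parts gives
\[
v(x-y)=\sum_{k=1}^{d-1}(c_k-c_{k+1})\,\pi_{[k]}(x-y).
\]
Here $\pi_{[k]}(x-y)=\pi_{[k]}(x)+\pi_{[k]^o}(y)-f(E)\leq\lambda([k])$,
with equality for all $k$ when $(x,y)=(g,g')$.

(2) Exchanging two consecutive elements $i,j$ of an ordering affects only the
coordinates $g_i,g_j$ and preserves their sum.
So it moves $g$ within $P$ by a multiple of $e_i-e_j$,
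and if the multiple is nonzero, then $e_i-e_j\in R$.
Hence the difference of any two greedy vectors lies in the span of $R$.
By \eqref{eq_greedy}, a linear form that vanishes on $R$ is constant on $P$,
and therefore vanishes on $M_\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $\lambda(I)=\abs{\pi_I(P)}$, we have $\lambda(I)\geq0$,
with strict inequality exactly when $\pi_I|_M\in N$ is nonzero.
This happens for some singleton $I$, as $M\neq0$.
So $l$ is well defined, and Corollary~\ref{cor_curve}~(1) gives
\[
\ep(X_P,L_P;1_P)\leq\wid(P)\leq l.
\]

Conversely, let $C$ be a curve through $1_P$.
By Lemma~\ref{lem_greedy}~(2), the common kernel of the characters $\chi^u$ with $u\in R$
is finite. Hence $\chi^u$ is not constant on $C$ for some $u=e_i-e_j\in R$.
Take $v\in N$ as in Corollary~\ref{cor_curve}~(2).
Since $\Z^E/M$ is torsion-free, $v$ extends to a form $\sum_k c_kx_k$ on $\Z^E$.
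Order $E$ so that $c_1\geq\dots\geq c_d$.
Then $i<j$, because $c_i-c_j=v(u)>0$.
For $i\leq k<j$ we have $\pi_{[k]}(u)=1$,
so $\pi_{[k]}|_M\neq0$ and $\lambda([k])\geq l$.
Keeping only these terms of \eqref{eq_greedy}, we obtain
\[
(C\cdot L_P)\geq\abs{v(P)}\geq l\sum_{k=i}^{j-1}(c_k-c_{k+1})
=l\,v(u)\geq l\,\mult_{1_P}(C).
\]
Therefore $\ep(X_P,L_P;1_P)=\wid(P)=l$.
If $P$ is Delzant, \eqref{eq_sandwich} now gives $w_G(X_P,\omega_P)=l$.
\end{proof}

\begin{rem}
Lemma~\ref{lem_greedy} is classical, and its proof is included for completeness.
Part (1) is the greedy algorithm of J.~Edmonds \cite{Edm} applied to $v$ and $-v$,
and part (2) reflects the fact that the edges of $P$ are parallel to roots.
The use of the forms $\pi_I$ for the upper bound and of the roots for the lower bound
is taken from \cite{Ito26}.
Indeed, the inequality $\abs{v(P)}\geq l\,v(e_i-e_j)$ is the dual form of the relation
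$l(e_i-e_j)\in P-P$, which is shown there for connected $f$.
\end{rem}

\end{document}
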